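\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\SR}{\mathcal S}
\newcommand{\RR}{\mathcal R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cr}{C^{N,\alpha}}

\begin{document}

\title[A linear proof of the normal form theorem]
{A linear proof of the normal form theorem for contracting extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
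We give a short proof of Kalinin's theorem on non-stationary normal forms for
contracting extensions with narrow Mather spectrum. It covers the sub-resonance
and resonance forms, their non-uniqueness, and the centralizer, in every
regularity above the critical one and with the original bounds on the width of
the spectrum. Taken one component at a time, from the slowest to the fastest,
the conjugacy equation is linear. We show that the operator in this equation is
a bijection. Surjectivity gives existence, and injectivity gives the uniqueness
and centralizer statements.
\end{abstract}

\maketitle

\section{Introduction}

Near its fixed point, a smooth contraction becomes a polynomial in suitable
coordinates \cite{St}. The non-stationary theory asks for such coordinates along
all orbits of a dynamical system at once. One is given a homeomorphism $f$ of a
compact space $X$, a vector bundle $\E$ over $X$, and smooth contractions
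$\F_x:\E_x\to\E_{fx}$ defined near $0$. One looks for coordinate changes $H_x$
and polynomial maps $P_x$ such that
\begin{equation}\label{conj}
H_{fx}\circ\F_x=P_x\circ H_x .
\end{equation}
The main example is a diffeomorphism acting on the leaves of a contracted
foliation. There normal forms are a standard tool for proving rigidity, see for
instance \cite{KSp}.

Linear normal forms were found by Katok and Lewis \cite{KL} in dimension one and
by Sadovskaya \cite{S} under a pointwise pinching condition. Polynomial normal
forms for narrow band spectrum are due to Guysinsky and Katok \cite{GK,G}, and
were studied further by Feres \cite{Fe} and by Kalinin and Sadovskaya
\cite{KS16}. Non-uniform contractions are treated in \cite{KS17,M,BEFR}, and an
approach through geometric structures on Pesin stable manifolds is outlined in
\cite{Fi}. For sufficiently narrow spectrum, Kalinin \cite[Theorem 4.3]{K}
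obtained both sub-resonance and resonance forms in any regularity above the
critical one, determined their non-uniqueness, and described the centralizer.

The proof in \cite{K} builds the Taylor polynomial of $H$ by a nonlinear
recursion. It then finds the remainder as a fixed point of a nonlinear operator,
whose differential has to be estimated on a suitable ball in a space of $\Cr$
maps. A second normalization gives the resonance form, and further arguments
give uniqueness and the centralizer. Two other treatments shorten the analytic
step in related settings. For sequences of holomorphic germs, Abate,
Abbondandolo and Majer \cite[Appendix A]{AAM} use a spectral radius computation
and the implicit function theorem. Tsujii \cite{T} handles the Taylor terms and
the remainder together, by rescaling, the implicit function theorem, and a
nonlinear contraction. His argument is written for the sub-resonance form of
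$C^\infty$ maps with sufficiently small spectral width.

The purpose of this note is to prove the whole of Kalinin's theorem without
solving any nonlinear equation in a function space. The nonlinear part of each
component of $P$ involves only slower variables. Hence, once the slower
components of $H$ are known, the next component of \eqref{conj} is
\emph{linear in the next components of $H$ and $P$ jointly}.
Proposition~\ref{main} says that the operator in this equation is bijective, and
its proof takes two geometric series. Surjectivity gives the resonance form
directly, and with it the sub-resonance form. Injectivity shows that any map
intertwining two normal forms is a polynomial of the same kind, which gives both
uniqueness statements and both centralizer statements.

The ingredients are not new. The triangular shape of resonance maps is
classical. As far as we know, the idea of finding normalizing coordinates one
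after another goes back to the analytic theory at a fixed point of Latt\`es
\cite{La} and Dulac \cite{Du}. Part (a) of Lemma~\ref{series} is the estimate
applied to Taylor terms in \cite{K}. Part (b) is the linear form of Sternberg's
estimate on flat remainders; compare \cite{CFL}, and especially the construction
of $C^{k,\alpha}$ linearizing factors by Kvalheim and Revzen \cite{KR}.
Characterizations of sub-resonance maps by equivariance appear in
\cite{GK,BEFR}. What we add is the reduction of all parts of the theorem to one
linear statement. Apart from calculus, the only result we quote is the spectral
splitting of Section~\ref{Mather}, which is needed to state the theorem.

\section{Non-stationary linearization}

This section illustrates the method and is not used later. Let $F_x=D_0\F_x$.
If we want $P_x=F_x$, then \eqref{conj} reads $H=LH$, where
$$
(LR)_x=F_x^{-1}\circ R_{fx}\circ\F_x .
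$$
The operator $L$ is linear in $R$, although $\F$ is not linear. When $F$
contracts all vectors at nearly the same rate, $L$ contracts maps that vanish to
second order at $0$, and
$$
H=\Id+\sum_{k\ge0}L^k(L\,\Id-\Id)
$$
is the familiar non-stationary linearization.

Now suppose there are two rates $e^{\chi_1}$ and $e^{\chi_2}$ with
$\chi_1=2\chi_2$. The expected normal form is
$P_x(t_1,t_2)=(F_xt_1+q_x(t_2),\,F_xt_2)$ with $q_x$ quadratic, and \eqref{conj}
becomes
$$
H^2_{fx}\circ\F_x-F_x\circ H^2_x=0,\qquad
H^1_{fx}\circ\F_x-F_x\circ H^1_x-q_x\circ H^2_x=0 .
$$
The first equation is linear in $H^2$. After it has been solved, the second is
linear in the pair $(H^1,q)$. The unknown $q$ takes care of the only type of
nonlinear Taylor term on which $I-L$ may fail to be invertible. The general
proof follows this pattern.

\section{Preliminaries and notations}

\subsection{Smooth extensions}\label{smooth}
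Let $\E$ and $\E'$ be continuous vector bundles with continuous Riemannian
metrics over a compact metric space $X$. Write $B_{x,\sigma}$ for the closed
$\sigma$-ball about $0$ in $\E_x$. Let $N\ge1$ be an integer and
$0\le\alpha\le1$.

\begin{definition}
A \emph{$\Cr$ family} is a collection of $C^N$ maps $R_x:B_{x,\sigma}\to\E'_x$
with $R_x(0)=0$, such that $D^k_tR_x$ is continuous in $(x,t)$ for $0\le k\le N$
and, for some constant $C$ and all $x$ and $t$,
\begin{equation}\label{holder}
\|D^N_tR_x-D^N_0R_x\|\le C\|t\|^\alpha .
\end{equation}
A \emph{$\Cr$ extension} of a homeomorphism $f$ of $X$ is a map $\F:\V\to\E$,
defined on a neighborhood of the zero section, whose fiber maps
$\F_x:\V_x\to\E_{fx}$ restrict for some $\sigma>0$ to a $\Cr$ family of
diffeomorphisms onto their images. A \emph{$\Cr$ coordinate change} is a $\Cr$
extension of the identity.
\end{definition}

As in \cite{K}, the H\"older condition is imposed only at $0$, and it is vacuous
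for $\alpha=0$. The lower derivatives satisfy it automatically. It is preserved
by sums, products, and substitution of Lipschitz maps fixing $0$. So, by the
chain rule, compositions of $\Cr$ families are $\Cr$. If all $D_0R_x$ are
invertible, the inverse function theorem and compactness show in the same way
that the $R_x^{-1}$ form a $\Cr$ family on balls of some fixed radius. A $\Cr$
family is also $C^{N',\alpha'}$ when $N'\le N$ and $N'+\alpha'\le N+\alpha$.
We write $\F^{[n]}_x=\F_{f^{n-1}x}\circ\dots\circ\F_x$ for iterates.

\subsection{Mather spectrum of the derivative}\label{Mather}
The maps $F_x=D_0\F_x$ act on continuous sections of $\E$ by
$v\mapsto F\circ v\circ f^{-1}$. The spectrum of the complexification of this
operator is the \emph{Mather spectrum} of $F$. Given $\e>0$ and
$\chi=(\chi_1,\dots,\chi_\ell)$ with $\chi_1<\dots<\chi_\ell<0$, we say that $F$
has \emph{$(\chi,\e)$-spectrum} if its Mather spectrum lies in the union of the
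annuli $e^{\chi_i-\e}<|z|<e^{\chi_i+\e}$.

If these annuli are disjoint, there are a continuous $F$-invariant splitting
$\E=\E^1\oplus\dots\oplus\E^\ell$ and a continuous \emph{adapted} Riemannian
norm $|\cdot|$, for which the splitting is orthogonal and
\begin{equation}\label{rates}
e^{\chi_i-\e}|t|\le|F_xt|\le e^{\chi_i+\e}|t|\qquad\text{for }t\in\E^i_x ,
\end{equation}
see \cite{Ma,P,GK}. We use the spectral assumption only through \eqref{rates}.
We write $\pi^i:\E\to\E^i$ for the projections, $t_i=\pi^it$, and
$R^i=\pi^i\circ R$ for the components of a map.

\subsection{Sub-resonance and resonance polynomials}\label{poly}
A vector-valued polynomial on $\E_x$ has \emph{type} $s=(s_1,\dots,s_\ell)$ if
it is homogeneous of degree $s_j$ in $t_j$ for each $j$. Every polynomial
vanishing at $0$ is uniquely a sum of terms of types $s\ne0$. Put
$|s|=\sum s_j$ and $s\cdot\chi=\sum s_j\chi_j$.

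\begin{definition}
A type $s\neq0$ is \emph{$i$-sub-resonance} if $\chi_i\le s\cdot\chi$, and
\emph{$i$-resonance} if $\chi_i=s\cdot\chi$. The same words apply to a
polynomial all of whose terms have such types. A map $P:\E_x\to\E_y$ is
\emph{sub-resonance} (\emph{resonance}) if each $P^i$ is an $i$-sub-resonance
($i$-resonance) polynomial. Those with $D_0P$ invertible form the set
$\SR_{x,y}$ (respectively $\RR_{x,y}$).
\end{definition}

We need three elementary properties.
\begin{enumerate}
\item[(P1)] An $i$-sub-resonance type has $|s|\le d:=\lfloor\chi_1/\chi_\ell\rfloor$,
because $\chi_1\le s\cdot\chi\le|s|\chi_\ell$.
\item[(P2)] In an $i$-sub-resonance polynomial, replace each variable $t_j$ that
occurs by a $j$-sub-resonance polynomial. The result is again $i$-sub-resonance,
because $s\cdot\chi$ is additive under multiplication of monomials. The same
holds for resonance.
\item[(P3)] An $i$-sub-resonance term of degree at least two depends only on
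$t_{i+1},\dots,t_\ell$. Indeed, $s_j\ge1$ and $|s|\ge2$ give
$\chi_i\le s\cdot\chi<\chi_j$.
\end{enumerate}

By a \emph{normal form} we mean a continuous family $P_x\in\SR_{x,fx}$ with
$D_0P_x=F_x$. By (P3) it is triangular:
\begin{equation}\label{triang}
P^i_x(t)=F_xt_i+q^i_x(t_{i+1},\dots,t_\ell).
\end{equation}
Solving for $t_\ell,\dots,t_1$ in turn shows that $P_x$ has a polynomial inverse
depending continuously on $x$.

\subsection{Narrow spectrum}
As $i$ and $s\ne0$ vary, let $\lambda$ be the largest negative value of
$s\cdot\chi-\chi_i$, and let $\mu$ be the largest negative value of
$\chi_i-s\cdot\chi$. The threshold of \cite{K} is
$$
\e_0(\chi)=\min\{-\chi_\ell,\ -\lambda/(d+2),\ -\mu/(d+1)\}.
$$
The last entry is omitted if there are no such negative values. The number
$(d+1)\chi_\ell-\chi_1$ is negative, so it is at most $\lambda$.

\begin{lemma}\label{gap}
If $\e<\e_0(\chi)$, $s\ne0$ and $s\cdot\chi\ne\chi_i$, then
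$|s\cdot\chi-\chi_i|>(|s|+1)\e$.
\end{lemma}

\begin{proof}
If $s\cdot\chi>\chi_i$, then $|s|\le d$ and $s\cdot\chi-\chi_i\ge-\mu>(d+1)\e$.
If $s\cdot\chi<\chi_i$ and $|s|\le d+1$, then
$\chi_i-s\cdot\chi\ge-\lambda>(d+2)\e$. If $|s|>d+1$, then
$$
\chi_i-s\cdot\chi\ \ge\ \chi_1-|s|\chi_\ell\ \ge\ -\lambda-(|s|-d-1)\chi_\ell
\ >\ (|s|+1)\e . \qedhere
$$
\end{proof}

Taking $|s|=1$ shows that the annuli of Section~\ref{Mather} are disjoint.

\section{Statements of results}

\begin{assumptions}\label{ass}
The map $\F:\V\to\E$ is a $\Cr$ extension of a homeomorphism $f$ of $X$, defined
and $\Cr$ on the balls $B_{x,\sigma}$. There is $\xi<1$ such that
$\|\F_x(t)\|\le\xi\|t\|$ on these balls. The derivative $F$ has
$(\chi,\e)$-spectrum with $\e<\e_0(\chi)$.
\end{assumptions}

\begin{theorem}[{Kalinin \cite[Theorem 4.3]{K}}]\label{NF}
Suppose that Assumptions~\ref{ass} hold and that
\begin{equation}\label{crit}
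\nu:=\chi_1-(N+\alpha)\chi_\ell>0\qquad\text{and}\qquad\e<\nu/(N+\alpha+1).
\end{equation}

\noindent{\bf(1)} There are a $\Cr$ coordinate change
$H_x:B_{x,\sigma}\to\E_x$ with $D_0H_x=\Id$ and a continuous family
$P_x\in\SR_{x,fx}$ such that $H_{fx}\circ\F_x=P_x\circ H_x$ for all $x$.

\smallskip
\noindent{\bf(1$'$)} They can be chosen with $P_x\in\RR_{x,fx}$.

\smallskip
\noindent{\bf(2)} Any two coordinate changes $H$ and $\tilde H$ as in {\rm(1)}
are related by $H_x=G_x\circ\tilde H_x$, for a continuous family
$G_x\in\SR_{x,x}$. If $D^n_0H_x=D^n_0\tilde H_x$ for $2\le n\le d$ and all $x$,
then $H=\tilde H$.

\smallskip
\noindent{\bf(2$'$)} If both are as in {\rm(1$'$)}, the same holds with
$G_x\in\RR_{x,x}$.

\smallskip
\noindent{\bf(3)} Let $g$ be a homeomorphism commuting with $f$, and let
$\G:\V\to\E$ be a $C^{N',\alpha'}$ extension of $g$ commuting with $\F$. Assume
that $N'\le N$, $N'+\alpha'\le N+\alpha$, and that $(N',\alpha')$ also satisfies
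\eqref{crit}. Then for any $H$ as in {\rm(1)} the maps
$H_{gx}\circ\G_x\circ H_x^{-1}$ agree, wherever they are defined, with a
continuous family $G_x\in\SR_{x,gx}$. If $H$ is as in {\rm(1$'$)}, then
$G_x\in\RR_{x,gx}$. In particular, $\G$ is a $\Cr$ extension.
\end{theorem}

\begin{corollary}\label{Cinf}
If $\F$ is $C^\infty$, then so is every $H$ as in {\rm(1)} or {\rm(1$'$)}.
\end{corollary}

In \cite{K} normal forms on contracting foliations are deduced from
Theorem~\ref{NF} and from results of \cite{KS16,KS17}. We do not repeat that
deduction.

\section{Proof of Theorem \ref{NF} and Corollary \ref{Cinf}}

Condition \eqref{crit} can be rewritten as
\begin{equation}\label{crit2}
-\chi_1+\e+(N+\alpha)(\chi_\ell+\e)<0 .
\end{equation}
It gives $N+1\ge N+\alpha>\chi_1/\chi_\ell\ge d$, so $N\ge d$. All estimates
below are made in the adapted norm, while $B_{x,\sigma}$ keeps its original
meaning. Using \eqref{crit2} and $\chi_\ell+\e<0$, fix $a$ with
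$$
e^{\chi_\ell+\e}<a<1\qquad\text{and}\qquad
\theta:=e^{-\chi_1+\e}a^{N+\alpha}<1 .
$$
Let $U_x=\{t\in\E_x:|t|\le\rho\}$. Since $\|F_x\|\le e^{\chi_\ell+\e}$, for all
small $\rho\le1$ we have $U_x\subset B_{x,\sigma}$ and $\|D_t\F_x\|\le a$ on
$U_x$. In particular $|\F_x(t)|\le a|t|$ there.

\subsection{The linear equation}\label{linear}
In this subsection we use nothing about $\F$ except that it is $\Cr$ near the
zero section and has derivative $F$. So the results also apply with any normal
form in place of $\F$.

Fix an index $i$, a Riemannian vector bundle $\E'$ over $X$, and a continuous
family of linear isomorphisms $A_x:\E'_x\to\E'_{fx}$ with
$e^{\chi_i-\e}|v|\le|A_xv|\le e^{\chi_i+\e}|v|$. For $1\le n\le N+1$, let $\B_n$
be the space of $\Cr$ families $R_x:U_x\to\E'_x$ whose derivatives of order less
than $n$ vanish at $0$. The linear operator
$$
(LR)_x=A_x^{-1}\circ R_{fx}\circ\F_x
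$$
preserves each of the spaces $\B_1\supset\dots\supset\B_{N+1}$.

Let $\Q_s$ be the space of continuous families of polynomials $\E_x\to\E'_x$ of
type $s$. For $n\le N$, taking the Taylor term of degree $n$ identifies
$\B_n/\B_{n+1}$ with $\bigoplus_{|s|=n}\Q_s$. On this quotient $L$ acts by
$$
(\Phi R)_x=A_x^{-1}\circ R_{fx}\circ F_x ,
$$
and $\Phi$ preserves each $\Q_s$ because $F$ preserves the splitting.

\begin{lemma}\label{series}
{\rm(a)} If $s\cdot\chi\ne\chi_i$, then $I-\Phi$ is a bijection of $\Q_s$.

\noindent{\rm(b)} For all sufficiently small $\rho$, the operator $I-L$ is a
bijection of $\B_{N+1}$.
\end{lemma}

\begin{proof}
(a) The space $\Q_s$ is complete in the norm
$\|R\|=\sup\{|R_x(t)|:x\in X,\ |t_j|\le1\text{ for all }j\}$, and
$|R_x(t)|\le\|R\|\prod_j|t_j|^{s_j}$. The inverse of $\Phi$ is
$(\Phi^{-1}R)_{fx}=A_x\circ R_x\circ F_x^{-1}$. So \eqref{rates} gives
$$
\|\Phi^{\pm1}\|\le\exp\bigl(\pm(s\cdot\chi-\chi_i)+(|s|+1)\e\bigr).
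$$
By Lemma~\ref{gap} one of these two norms is less than $1$. In either case
$I-\Phi=-\Phi(I-\Phi^{-1})$ is inverted by a geometric series.

(b) On $\B_{N+1}$ put $\|R\|=\sup_{x,\,t\ne0}\|D^N_tR_x\|/|t|^\alpha$. The mean
value theorem gives
\begin{equation}\label{lower}
\|D^k_tR_x\|\le\|R\|\,|t|^{N-k+\alpha}\le\rho\,\|R\|\,|t|^\alpha
\qquad\text{for }0\le k<N,
\end{equation}
so $\B_{N+1}$ is complete in this norm. By the chain rule,
$D^N_t(R_{fx}\circ\F_x)$ is the sum of
$D^N_{\F_x(t)}R_{fx}\circ(D_t\F_x)^{\otimes N}$ and a fixed number of other
terms. Each of these contains one derivative of $R_{fx}$ of order less than $N$,
and its remaining factors are derivatives of $\F_x$ of order at most $N$.
Therefore \eqref{lower} gives
$$
\|D^N_t(R_{fx}\circ\F_x)\|\le\|R\|\,(a|t|)^\alpha a^N+C\rho\,\|R\|\,|t|^\alpha ,
$$
where $C$ depends only on $N$ and $\F$. As $\|A_x^{-1}\|\le e^{-\chi_1+\e}$, we
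get $\|L\|\le\theta+Ce^{-\chi_1+\e}\rho$. This is less than $1$ for small
$\rho$.
\end{proof}

Let the word \emph{admissible} stand either for $i$-resonance throughout or for
$i$-sub-resonance throughout. For $R\in\B_1$ let $\Pi R$ be the sum of the
admissible terms in its Taylor polynomial of degree $N$. Since $d\le N$, the
operator $\Pi$ projects $\B_1$ onto the continuous families of admissible
polynomials. It preserves each $\B_n$ and vanishes on $\B_{N+1}$.

\begin{proposition}\label{main}
Let $\rho$ be as in Lemma~\ref{series}, and let $K_x:U_x\to\E_x$ be any $\Cr$
family with $D_0K_x=\Id$. Then the linear operator
$$
TR=(I-L)(R-\Pi R)+(\Pi R)\circ K
$$
is a bijection of $\B_n$ for each $n=1,\dots,N+1$.
\end{proposition}

\begin{proof}
The operator $T$ preserves each $\B_n$. On $\B_{N+1}$ it equals $I-L$, which is
bijective by Lemma~\ref{series}(b). For $n\le N$, composition with $K$ does not
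change the Taylor term of degree $n$ of an element of $\B_n$. So on
$\B_n/\B_{n+1}=\bigoplus_{|s|=n}\Q_s$ the operator $T$ acts summand by summand:
as the identity if $s$ is admissible, and as $I-\Phi$ if it is not. All
$i$-resonance types are admissible, so this action is bijective by
Lemma~\ref{series}(a). A linear map that is bijective on an invariant subspace
and on the quotient is bijective. Downward induction on $n$ finishes the proof.
\end{proof}

\subsection{Proof of parts (1) and (1$'$): existence}
It is enough to prove (1$'$). We construct the components $H^i_x:U_x\to\E^i_x$,
with $D_0H^i_x=\pi^i$, in the order $i=\ell,\dots,1$. Suppose that
$H^{i+1},\dots,H^\ell$ have been found. Apply Proposition~\ref{main} with
$\E'=\E^i$, with $A=F|_{\E^i}$, with admissible meaning $i$-resonance, and with
$$
K=(\pi^1,\dots,\pi^i,H^{i+1},\dots,H^\ell).
$$
Since $L\pi^i-\pi^i\in\B_2$, there is $R\in\B_2$ with $TR=L\pi^i-\pi^i$. Put
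$p^i=\Pi R$ and $H^i=\pi^i+R-\Pi R$. Then $D_0H^i_x=\pi^i$, and the equation for
$R$ says that $LH^i=H^i+p^i\circ K$. That is,
\begin{equation}\label{step}
H^i_{fx}\circ\F_x=F_x\circ(H^i_x+p^i_x\circ K_x).
\end{equation}

After $\ell$ steps we have a $\Cr$ family $H=(H^1,\dots,H^\ell)$ with
$D_0H_x=\Id$. Each $p^i$ has no linear term, so by (P3) it depends only on
$t_{i+1},\dots,t_\ell$. Hence $K$ may be replaced by $H$ in \eqref{step}. This
is \eqref{conj} on $U_x$, with
$$
P_x=F_x\circ\bigl(\Id+(p^1_x,\dots,p^\ell_x)\bigr)\in\RR_{x,fx}.
$$

Decrease $\rho$ so that each $H_x$ is a diffeomorphism on $U_x$. For all large
$n$ we have $\F^{[n]}_x(B_{x,\sigma})\subset U_{f^nx}$ for every $x$, and we
extend $H_x$ to $B_{x,\sigma}$ by
$$
H_x=(P^{[n]}_x)^{-1}\circ H_{f^nx}\circ\F^{[n]}_x .
$$
By \eqref{conj} on the balls $U_x$, this does not depend on $n$ and agrees with
the old $H_x$ on $U_x$. It satisfies \eqref{conj} on $B_{x,\sigma}$, and it is a
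composition of $\Cr$ families of diffeomorphisms. \qed

\subsection{Maps intertwining two normal forms}
The remaining parts follow from the next lemma, in which $(N,\alpha)$ is any
pair satisfying \eqref{crit}.

\begin{lemma}\label{rigid}
Let $P$ and $\tilde P$ be normal forms, and let $g$ be a homeomorphism commuting
with $f$. Let $G_x:\E_x\to\E_{gx}$ be a $\Cr$ family, defined near the zero
section and satisfying there
\begin{equation}\label{inter}
G_{fx}\circ P_x=\tilde P_{gx}\circ G_x .
\end{equation}
Then near the zero section $G$ is a continuous family of sub-resonance
polynomials. If $P$ and $\tilde P$ are resonance, then so is $G$.
\end{lemma}

\begin{proof}
We treat both cases together, with admissible meaning $i$-sub-resonance in the
first and $i$-resonance in the second. We argue by downward induction on $i$,
assuming the claim for $G^{i+1},\dots,G^\ell$. Use Section~\ref{linear} with $P$
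in place of $\F$, with $\rho$ small, and with
$$
\E'_x=\E^i_{gx},\qquad A_x=F_{gx}|_{\E^i_{gx}},\qquad K=\Id .
$$
Here $A_x$ maps $\E'_x$ to $\E'_{fx}$ because $fg=gf$. Write $\tilde P$ as in
\eqref{triang}, with nonlinear terms $\tilde q^{\,i}$. The $i$-th component of
\eqref{inter} is
$$
(LG^i-G^i)_x=A_x^{-1}\circ\tilde q^{\,i}_{gx}(G^{i+1}_x,\dots,G^\ell_x).
$$
By the inductive assumption and (P2), the right side is an admissible
polynomial. By (P2) again, so is $(L-I)\Pi G^i$. Put $h=G^i-\Pi G^i$. Then
$p=(L-I)h$ is the difference of these two admissible polynomials. Thus $\Pi p=p$
and $\Pi h=0$, so
$$
T(h+p)=(I-L)h+p=0 .
$$
Proposition~\ref{main} gives $h+p=0$, and applying $I-\Pi$ gives $h=0$. Hence
$G^i=\Pi G^i$.
\end{proof}

The polynomials given by the lemma satisfy \eqref{inter} on all of $\E_x$. To
pass from small balls to large ones we use the following observation. Let
$W\subset\bigcup_xB_{x,\sigma}$ satisfy $\F(W)\subset W$, and let $P$ be a
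normal form. If
\begin{equation}\label{Z}
Z_{fx}\circ\F_x=P_{gx}\circ Z_x\qquad\text{on }W,
\end{equation}
then $Z_x=(P^{[n]}_{gx})^{-1}\circ Z_{f^nx}\circ\F^{[n]}_x$ on $W$ for every
$n$. So two solutions of \eqref{Z} that agree near the zero section agree on
$W$.

\subsection{Proof of parts (2) and (2$'$): (non)uniqueness}
Let $P$ and $\tilde P$ be the polynomial families corresponding to $H$ and
$\tilde H$. Their linear parts equal $F$, so they are normal forms. Near the
zero section, $G_x=H_x\circ\tilde H_x^{-1}$ is a $\Cr$ family with $D_0G_x=\Id$
and $G_{fx}\circ\tilde P_x=P_x\circ G_x$. By Lemma~\ref{rigid} with $g=\Id$, it
is given there by a continuous family $G_x\in\SR_{x,x}$. If both normal forms
are resonance, then $G_x\in\RR_{x,x}$. Now $H$ and $G\circ\tilde H$ both solve
\eqref{Z} on $W=\bigcup_xB_{x,\sigma}$, so they are equal.

If the derivatives of $H_x$ and $\tilde H_x$ at $0$ agree up to order $d$, then
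the Taylor polynomial of $G_x$ of degree $d$ is $\Id$. By (P1), $G_x=\Id$. \qed

\subsection{Proof of part (3): centralizer}
Near the zero section, $G_x=H_{gx}\circ\G_x\circ H_x^{-1}$ is a $C^{N',\alpha'}$
family with $D_0G_x$ invertible. Since $\G$ commutes with $\F$, we have
$G_{fx}\circ P_x=P_{gx}\circ G_x$. Lemma~\ref{rigid}, applied with
$(N',\alpha')$, shows that $G$ is given there by a continuous family
$G_x\in\SR_{x,gx}$, and that $G_x\in\RR_{x,gx}$ if $P$ is resonance.

The set $W=\bigcup_x\{t\in B_{x,\sigma}:\G_x(t)\in B_{gx,\sigma}\}$ satisfies
$\F(W)\subset W$, again by commutation. Both $H_{gx}\circ\G_x$ and
$G_x\circ H_x$ solve \eqref{Z} on $W$, so they agree on $W$. Finally,
$\G_x=H_{gx}^{-1}\circ G_x\circ H_x$ near the zero section, so $\G$ is a $\Cr$
extension. This proves Theorem~\ref{NF}. \qed

\subsection{Proof of Corollary \ref{Cinf}}
Let $M>N$ be an integer. Since $\chi_\ell+\e<0$, the pair $(M,0)$ satisfies
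\eqref{crit2}. So part (1) gives a coordinate change $\tilde H$ of class $C^M$.
By part (2), applied in class $\Cr$, we have $H=G\circ\tilde H$ with $G$
polynomial. Hence $H$ is $C^M$ for every $M$. \qed

\end{document}
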